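\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{plain}\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\HH}{H\!H}
\def\Br{\mathrm{Br}}
\def\Der{\mathrm{Der}}
\def\IDer{\mathrm{IDer}}
\def\Tr{\mathrm{Tr}}

\title{Blocks with one simple module and simple $\HH^1$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linckelmann and Rubio y Degrassi proved that a block with one simple
module has a simple Lie algebra $\HH^1$ exactly when it is nilpotent and
its defect groups are elementary abelian of order at least $3$. We give
a short proof, based on the ideal generated by commutators and by $p$-th
powers of radical elements. The proof needs neither the theorem of
Okuyama and Tsushima nor Puig's structure theorem for nilpotent blocks.
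\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic
$p>0$, algebras are finite-dimensional over $k$, and simple Lie algebras
are nonabelian. This note gives a short proof of the following result.

\begin{Theorem}[{Linckelmann and Rubio y Degrassi
\cite[Theorem 1.1]{LR}}] \label{main}
Let $B$ be a block of a finite group algebra $kG$, with defect group
$P$. Assume that $B$ has only one simple module up to isomorphism. The
following are equivalent.

\smallskip\noindent {\rm (i)}
The Lie algebra $\HH^1(B)$ is simple.

\smallskip\noindent {\rm (ii)}
The block $B$ is nilpotent, $P$ is elementary abelian, and $|P|\geq 3$.

\smallskip\noindent
When they hold, $\HH^1(B)$ and $\HH^1(kP)$ are isomorphic Lie algebras.
\end{Theorem}

Let $A$ be a basic algebra of $B$. The proof in \cite{LR} has two cases.
If $J(A)\neq J(Z(A))A$, it reaches a contradiction by mapping $\HH^1(A)$
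first to $\HH^1(Z(A))$ and then to $\HH^1(A/J(A)^2)$. Otherwise it
applies the theorems of Okuyama and Tsushima \cite{OT} and of Puig
\cite{Puig}, and then a third homomorphism, to $\HH^1(kP/\Phi(P))$.

We replace the case distinction and the three homomorphisms by one
observation: the ideal of $A$ generated by the commutators and the
$p$-th powers of radical elements is zero, since otherwise it produces a
nonzero nilpotent ideal of $\HH^1(A)$. This is Proposition
\ref{derivations}. Theorem \ref{main} follows from it at once if one
quotes \cite{OT} and \cite{Puig}, as is done in \cite{LR}. These two
theorems can be avoided as well, because the special case that we need,
Proposition \ref{commutative}, follows from a dimension count and a
matrix trace.

The ingredients of Proposition \ref{derivations} have appeared before.
Outer derivations with values in the socle are due to Benson, Kessar and
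Linckelmann \cite[Theorem 3.1]{BKL}. The use of $p$-th powers and the
nilpotency argument come from \cite[Propositions 2.5 and 3.5]{LR}. The
closest earlier work known to us is that of Linckelmann and Wang
\cite{LW}, who prove the analogue of Theorem \ref{main} for blocks with
a normal defect group. They record that derivations preserve the
commutator ideal \cite[Lemma 2.2]{LW}, and they show that the kernel of
$\HH^1(kP)\to\HH^1(kP/\Phi(P))$ is nilpotent for every finite $p$-group
$P$ \cite[Lemma 4.5]{LW}. Our Lie ideal is the counterpart of this
kernel for a local symmetric algebra. The statement of Proposition
\ref{commutative} is contained in \cite{OT} and \cite{Puig}; a relation
between commutators and the Brauer homomorphism similar to the one used
in our proof is recalled in the proof of \cite[Proposition 3.3]{LW}.

\section{Quoted results}

The Lie algebra $\HH^1(A)$ of an algebra $A$ is the quotient
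$\Der(A)/\IDer(A)$ of the derivations by the inner derivations. It is a
Morita invariant. The algebra $A$ is {\it symmetric} if it has a linear
form which vanishes on all commutators $[x,y]=xy-yx$ but on no nonzero
left ideal. Blocks and their basic algebras are symmetric.

\begin{Theorem}[{Jacobson \cite[Theorem 1]{Jac}}] \label{witt}
If $P$ is an elementary abelian $p$-group with $3\leq |P|<\infty$, then
the Lie algebra $\HH^1(kP)=\Der(kP)$ is simple.
\end{Theorem}

Let $B=kGb$ be a block, with block idempotent $b$ and defect group $P$.
The Brauer homomorphism $\Br_P\colon (kG)^P\to kC_G(P)$ deletes the
terms outside $C_G(P)$, and $\Br_P(b)\neq 0$. Choose a block idempotent
$e$ of $kC_G(P)$ with $\Br_P(b)e=e$, and let $N_G(P,e)$ be its
stabiliser in $N_G(P)$. We use four textbook facts, which hold for any
number of simple modules.

\begin{Theorem} \label{facts}
With this notation, the following hold.

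\smallskip\noindent {\rm (i)} {\rm (Brauer; see \cite[Chapter IV]{Feit})}
The largest elementary divisor of the Cartan matrix of $B$ is $|P|$.

\smallskip\noindent {\rm (ii)} {\rm (Osima; see \cite[Chapter IV]{Feit})}
The idempotent $b$ is a linear combination of $p'$-elements of $G$.

\smallskip\noindent {\rm (iii)} {\rm (\cite[Proposition (III) 1.1]{Broue};
see \cite[Corollary 6.17.3]{Book})}
The algebra $\Br_P(Z(B))$ is isomorphic to the fixed point algebra
$(kZ(P))^{N_G(P,e)}$.

\smallskip\noindent {\rm (iv)} {\rm (\cite[\S 1]{BP})}
If $P$ is abelian, then $B$ is nilpotent if and only if
$N_G(P,e)=C_G(P)$.
\end{Theorem}

\section{Auxiliary results}

\begin{Proposition} \label{derivations}
Let $A$ be a local symmetric algebra with radical $J$. If $\HH^1(A)$ is
simple, then $A$ is commutative and $x^p=0$ for all $x\in J$.
\end{Proposition}

\begin{proof}
Let $I$ be the ideal generated by the $[x,y]$ with $x,y\in A$ and the
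$x^p$ with $x\in J$. We must show that $I=0$. Since $A=k\oplus J$, we
have $I\subseteq J^2$. Every derivation $f$ preserves $I$, because
$A/I$ is commutative and so
$$f([x,y])=[f(x),y]+[x,f(y)]\equiv 0,\qquad
f(x^p)\equiv p\,x^{p-1}f(x)=0 \pmod I .$$
Hence $N=\{f\in\Der(A)\mid f(A)\subseteq I\}$ is a Lie ideal of
$\Der(A)$. By the Leibniz rule its elements map $J^m$ into $J^{m+1}$ for
all $m\geq 0$, so $N$ is nilpotent. Its image in the simple Lie algebra
$\HH^1(A)$ is therefore zero; that is, $N\subseteq\IDer(A)$.

Suppose that $I\neq 0$. Take $s\neq 0$ in a minimal ideal contained in
$I$, so that $Js=sJ=0$. As $J\neq J^2$, there is a nonzero linear form
$\mu$ on $A$ vanishing on $k+J^2$. Put $f(x)=\mu(x)s$. The identity
$f(xy)=f(x)y+xf(y)$ is clear if $x$ or $y$ is a scalar, and it reads
$0=0$ if $x,y\in J$. Thus $f$ lies in $N$ and is inner, so $s$ is a
commutator. But then a symmetrising form of $A$ vanishes on the nonzero
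ideal $ks$, which is impossible.
\end{proof}

\begin{Proposition} \label{commutative}
Let $B$ be a block of $kG$ with defect group $P$ and only one simple
module up to isomorphism, and let $A$ be a basic algebra of $B$. Then
$A$ is commutative if and only if $B$ is nilpotent and $P$ is abelian.
If so, then $A\cong kP$.
\end{Proposition}

\begin{proof}
Identify $B=kGb$ with a matrix algebra $M_n(A)$, and $Z(B)$ with $Z(A)$.
The only Cartan invariant of $B$ is $\dim A$. By \ref{facts} (i) and
(iii), the algebra $R=(kZ(P))^{N_G(P,e)}$ is a quotient of $Z(A)$, and
$$\dim R\ \leq\ \dim Z(A)\ \leq\ \dim A\ =\ |P| .$$
Now $\dim R$ is the number of orbits of $N_G(P,e)$ on $Z(P)$. So, by
\ref{facts} (iv), we have $\dim R=|P|$ if and only if $P$ is abelian and
$B$ is nilpotent. In that case both inequalities are equalities, and
$A=Z(A)\cong R=kP$.

Conversely, let $A$ be commutative. It suffices to show that $\Br_P$ is
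injective on $Z(B)=A$, since this gives $\dim R=|P|$. For $y\in kG$, let
$t(y)\in A$ be the trace of the matrix $yb$, and let $\lambda(y)\in k$
be the coefficient of $1$ in $y$. Both $t$ and $\lambda$ are linear and
vanish on commutators.

As $\Br_P(b)\neq 0$, there is $g\in C_G(P)$ with $\lambda(gb)\neq 0$,
and $g$ is a $p'$-element by \ref{facts} (ii). Hence $gb$ is a
$k$-linear combination of idempotents of $B$, and so of primitive
idempotents. These are all conjugate to the matrix unit $j=E_{11}$. If
$c\in k$ is the sum of their coefficients, then $t(g)=c\,t(j)=c$ and
$\lambda(gb)=c\,\lambda(j)$. In particular, $c\neq 0$.

Let $z\in Z(B)$ with $\Br_P(z)=0$. Then $zg$ commutes with $P$ and has
no terms in $C_G(P)$. It is therefore a linear combination of sums over
$P$-conjugacy classes in $G$ of length divisible by $p$, and $t$
vanishes on each such sum. Thus $0=t(zg)=z\,t(g)=cz$, and $z=0$.
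\end{proof}

\section{Proof of Theorem \ref{main}}

A basic algebra $A$ of $B$ is local and symmetric, and
$\HH^1(B)\cong\HH^1(A)$ as Lie algebras. If (ii) holds, then $A\cong kP$
by \ref{commutative}. So $\HH^1(B)\cong\HH^1(kP)$, which is simple by
\ref{witt}.

Suppose that (i) holds. By \ref{derivations}, the algebra $A$ is
commutative and $x^p=0$ for all $x\in J(A)$. By \ref{commutative}, the
block $B$ is nilpotent, $P$ is abelian, and $A\cong kP$. For $u\in P$ we
get $u^p-1=(u-1)^p=0$, so $P$ is elementary abelian. Finally, if
$|P|\leq 2$, then $\Der(kP)$ has dimension at most $2$ and is solvable.
Hence $|P|\geq 3$. \qed

\begin{Remark}
The proof that (i) implies (ii) uses only that $\HH^1(B)$ is nonzero and
has no nonzero solvable ideal. For a block with one simple module,
$\HH^1(B)$ is therefore simple as soon as it is nonzero and semisimple.
\end{Remark}

\end{document}
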